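\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}

\title{\textbf{Absence of bound states and well-posedness for locally perturbed open periodic waveguides in the half plane}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study scattering by a locally perturbed open periodic waveguide in the half plane. Furuya proved well-posedness under three hypotheses: there is no bound state, no cut-off value is exceptional, and no guided mode has zero group velocity. We show that the first hypothesis always holds. The second can be dropped if the radiating part is allowed to decay more slowly. The third is necessary and sufficient for existence, and it fails only for a discrete set of wave numbers. Uniqueness holds for every wave number. For the wave numbers in the discrete set, we characterize the perturbations for which the limiting absorption principle holds.
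\end{abstract}

\section{Introduction}

Fix a wave number $k>0$ and a height $h>0$, and write $\R^2_+:=\R\times(0,\infty)$, $W:=\R\times(0,h)$ and $\Gamma_a:=\R\times\{a\}$. The refractive index $n\in L^\infty(\R^2_+)$ is $2\pi$-periodic in $x_1$, with $n\ge n_0>0$ everywhere and $n=1$ above $\Gamma_h$. Put $L:=\Delta+k^2n$ and $\Omega:=(-R,R)\times(0,h)$. Except in Theorem \ref{T1}, the perturbation $q\in L^\infty(\R^2_+)$ is real and vanishes outside $\Omega$. For $f\in L^2(\Omega)$, extended by zero, we look for $u\in H^1_{loc}(\R^2_+)$ with
\begin{equation}\label{P}
\Delta u+k^2(1+q)nu=f\ \text{ in }\R^2_+,\qquad u=0\ \text{ on }\Gamma_0 .
\end{equation}
Here $H^1_{loc}$ means $H^1$ on bounded subsets. Since $R$ and $h$ may be increased, all compactly supported $q$ and $f$ are covered. Scattering of an incident field $u^i$ is the case $f=-k^2qnu^i$.

For $q=0$, Kirsch and Lechleiter \cite{KL} derived a radiation condition from the limiting absorption principle. Furuya \cite[Theorem 1.2]{F} proved that \eqref{P} is uniquely solvable under this condition, given the following hypotheses (the terms are defined in Section 2).
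\begin{description}
\item[(A1)] For $f=0$, problem \eqref{P} has no nonzero solution in $H^1_0(\R^2_+)$, that is, no \emph{bound state}.
\item[(A2)] No cut-off value is an exceptional value.
\item[(A3)] $k$ is regular, that is, no guided mode has zero group velocity.
\end{description}
He verified (A1) when $\partial_2((1+q)n)\ge0$ in $W$. Kirsch \cite{K} treated the whole plane, again assuming that there are no bound states. Hypotheses (A2) and (A3) are also standing assumptions in \cite{HK,KZ}. Bound states are known to be absent for perturbations and junctions of \emph{stratified} media \cite{We,BGH,Ha,ABFH}, and eigenvalues are absent for various \emph{unperturbed} periodic guides \cite{FK,HR}. We know of no such result for a general locally perturbed periodic open guide. Our first theorem shows that (A1) is always true.

\begin{thm}\label{T1}
Let $k>0$. Let $q\in L^\infty(\R^2_+)$ be complex valued, vanish for $x_2>h$, and satisfy $|q(x)|\le ce^{-\gamma x_1}$ for some $c,\gamma>0$. If $v\in H^1_0(\R^2_+)$ solves $\Delta v+k^2(1+q)nv=0$, then $v=0$.
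\end{thm}

No decay of $q$ is required as $x_1\to-\infty$. The theorem therefore also covers the junction of two periodic guides with unrelated periods.

We say that the \emph{limiting absorption principle} (LAP) holds if, for all small $\eps>0$ and all $f\in L^2(\Omega)$, problem \eqref{P} with $k+i\eps$ in place of $k$ has a unique solution $u_\eps\in H^1_0(\R^2_+)$, and $u_\eps$ converges in $H^1_{loc}(\R^2_+)$ as $\eps\to0$. The radiation condition of Definition \ref{RC} splits $u$ into outgoing guided modes $u^{(2)}$ and a part $u^{(1)}$ which tends to zero along the guide. Its \emph{strong form}, used in \cite{KL,F}, requires $u^{(1)}$ to be in $H^1$ of every horizontal strip.

\begin{thm}\label{T2}
Let $k>0$ be arbitrary.
\begin{enumerate}
\item[(i)] Problem \eqref{P} has at most one solution which satisfies the radiation condition.
\item[(ii)] Such a solution exists for every $f\in L^2(\Omega)$ if and only if $k$ is regular. In general it exists exactly for $f$ in a closed subspace of finite codimension, and the codimension does not depend on $q$.
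\item[(iii)] If $k$ is regular, the LAP holds and $u_\eps$ converges to this solution.
\item[(iv)] Let $k$ be regular. The solution satisfies the strong form for every $f$ if and only if all modes at the cut-off values are evanescent. This is the case under {\rm(A2)}.
\end{enumerate}
\end{thm}

Thus \cite[Theorem 1.2]{F} holds as stated without (A1), and (ii) and (iv) determine exactly how far (A2) and (A3) can be relaxed. Irregular wave numbers exist (Section 7), so existence for all $k$ and $f$ is false. The last two theorems deal with these wave numbers.

\begin{thm}\label{T3}
Every bounded interval contains only finitely many irregular wave numbers. If $1+q$ has a positive lower bound, the Dirichlet operator $-\frac1{(1+q)n}\Delta$ has purely absolutely continuous spectrum.
\end{thm}

Let $w$ solve $Lw=0$ in $\R^2_+$ and vanish on $\Gamma_0$. We say that $q$ is \emph{invisible to $w$} if \eqref{P} with $f=0$ has a solution which equals $w$ outside a bounded set.

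\begin{thm}\label{T4}
For every $k>0$ there is a finite dimensional space $\mathcal N_k$ of such solutions $w$, depending only on $n$ and $k$, with the following properties.
\begin{enumerate}
\item[(i)] $\mathcal N_k=\{0\}$ if and only if $k$ is regular.
\item[(ii)] The LAP fails if and only if $q$ is invisible to some nonzero $w\in\mathcal N_k$.
\item[(iii)] If $q\ge0$, and $q>0$ on a nonempty open set, then the LAP holds for the perturbation $tq$ for all real $t$ outside a discrete set.
\end{enumerate}
\end{thm}

So at an irregular wave number the LAP fails for the unperturbed guide, but a defect of one sign and generic strength restores it. The space $\mathcal N_k$ is constructed as a space of limits, and we do not compute it explicitly.

The idea of continuing a vanishing radiated field analytically comes from \cite{We,BGH,Ha} and, for fully periodic operators, from \cite{KV}. The difficulty here is that the Floquet--Bloch transform branches at every cut-off value. We avoid the branch points by continuing a modified operator, which is invertible by the argument of Thomas \cite{Th}, and by using its behaviour under $\alpha\mapsto\alpha+1$. Lemma \ref{block} extends the singular perturbation argument of \cite{KL} to cut-off values, using repeated Schur complements as in \cite{JN}. The passage from uniqueness to existence follows \cite[Section 5]{F}. Subanalytic geometry was applied to thresholds of fibered operators in \cite{GN}.

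Section 2 introduces the radiation condition, and Section 3 proves Theorem \ref{T1}. Sections 4 and 5 treat uniqueness and existence in Theorem \ref{T2}. Theorems \ref{T3} and \ref{T4} are proved in Section 6, and Section 7 contains two examples.

\section{A radiation condition}

In this section we set up the quasi-periodic problems and state the radiation condition. Two standard facts are used throughout.
\begin{itemize}
\item \emph{Unique continuation} \cite[Section 17.2]{Ho}. A solution of $\Delta u+pu=0$ with $p\in L^\infty$ in a connected open set vanishes if it vanishes on a nonempty open subset.
\item \emph{The analytic Fredholm theorem} \cite{GS}. If a holomorphic family of Fredholm operators on a connected open subset of $\C$ is invertible at one point, then its inverse is meromorphic, and the coefficients of its principal parts have finite rank.
\end{itemize}

Let $C_H:=(0,2\pi)\times(0,H)$, and let $C_H^p$ be its translate by $(2\pi p,0)$. The Floquet--Bloch transform and its inverse are
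\[
\tilde f_\alpha(x)=\sum_{p\in\Z}f(x_1+2\pi p,x_2)e^{-i\alpha(x_1+2\pi p)},\qquad f=\int_Ie^{i\alpha x_1}\tilde f_\alpha\,d\alpha ,
\]
where $I$ is any interval of length one. Let $V$ be the Hilbert space of those $u\in H^1(C_h)$ which are $2\pi$-periodic in $x_1$ and vanish for $x_2=0$. We write $\la\cdot,\cdot\ra$ for its inner product and $u_m:=(2\pi)^{-1}\int_0^{2\pi}u(x_1,h)e^{-imx_1}dx_1$. For $\alpha,z\in\C$ and a sequence $\mu$ such that $\mu_m-|m|$ is bounded, define an operator on $V$ by
\[
\la A[\alpha,z,\mu]u,v\ra=\int_{C_h}\bigl[(\partial_1u+i\alpha u)(\partial_1\bar v-i\alpha\bar v)+\partial_2u\,\partial_2\bar v-znu\bar v\bigr]dx+2\pi\sum_{m\in\Z}\mu_mu_m\overline{v_m}.
\]
It is a compact perturbation of a positive definite operator, so it is Fredholm of index zero. For $f\in L^2(W)$, define $F(\alpha)\in V$ by $\la F(\alpha),v\ra=-\int_{C_h}\tilde f_\alpha\bar v\,dx$. We define $G(\alpha)$ from $g$ in the same way. If $f$ has bounded support, then $F$ is entire and
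\begin{equation}\label{data}
\la F(\alpha),v\ra=-\int_Wf\,\overline{e^{i\alpha x_1}v}\,dx\qquad(\alpha\in\R).
\end{equation}
Suppose that $\mu_m^2=(m+\alpha)^2-z$ for all $m$, and extend $u\in V$ by
\begin{equation}\label{ext}
u(x)=\sum_mu_me^{imx_1-\mu_m(x_2-h)},\qquad x_2>h .
\end{equation}
Then $A[\alpha,z,\mu]u=F(\alpha)$ means that $(\partial_1+i\alpha)^2u+\partial_2^2u+znu=\tilde f_\alpha$ in $\R^2_+$.

For $\alpha\in\R$ and $0\le\eps\le1$, let $z_\eps:=(k+i\eps)^2$, and let $\mu_m$ be the square root of $(m+\alpha)^2-z_\eps$ with $\re\mu_m\ge0\ge\im\mu_m$. We call the resulting operator $A(\alpha,\eps)$. We write $E_{\alpha,\eps}u$ for $e^{i\alpha x_1}$ times the extension \eqref{ext}. The argument $\eps$ is omitted when it is zero. For bounded $\alpha$,
\begin{equation}\label{diss}
\begin{aligned}
-\im\la A(\alpha,\eps)u,u\ra&=2k\eps\int_{C_h}n|u|^2dx+2\pi\sum_m|\im\mu_m|\,|u_m|^2,\\
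\re\la A(\alpha,\eps)u,u\ra&\ge c\|u\|^2-c'\|u\|^2_{L^2(C_h)} .
\end{aligned}
\end{equation}
Hence $\|A(\alpha,\eps)^{-1}\|\le c/\eps$ for $\eps>0$. The unique solution in $H^1_0(\R^2_+)$ of $\Delta u+z_\eps nu=g$ is
\begin{equation}\label{Seps}
S_\eps g=\int_IE_{\alpha,\eps}A(\alpha,\eps)^{-1}G(\alpha)\,d\alpha .
\end{equation}
Multiplication by $e^{-ix_1}$ carries the problem at $\alpha$ to the problem at $\alpha+1$, so the integrand is $1$-periodic.

We call $\alpha\in\R$ a \emph{cut-off value} if $|m+\alpha|=k$ for some $m\in\Z$. We call it an \emph{exceptional value} if the space of \emph{modes} $X(\alpha):=\ker A(\alpha)$ is nontrivial. By \eqref{diss}, every element of $\ker A(\alpha)$ or $\ker A(\alpha)^*$ has $\phi_m=0$ for $|m+\alpha|<k$. The two operators differ only in these terms, so $\ker A(\alpha)^*=X(\alpha)$. A mode is \emph{evanescent} if also $\phi_m=0$ for $|m+\alpha|=k$, that is, if its extension lies in $H^1(C_\infty)$. The evanescent modes form a subspace $X^0(\alpha)$. It equals $X(\alpha)$ unless $\alpha$ is a cut-off value.

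Near a point $\alpha_0\in\R$ we always write $s:=\alpha-\alpha_0$ and $\rho:=|s|+\eps$. Let $\Lambda_0:=\{m:|m+\alpha_0|=k\}$, which has at most two elements. Then
\begin{equation}\label{local}
A(\alpha,\eps)=A^{\rm hol}(s,\eps)+\sum_{m\in\Lambda_0}\mu_mP_m,\qquad\la P_mu,v\ra:=2\pi u_m\overline{v_m},
\end{equation}
where $A^{\rm hol}$ is holomorphic near $(0,0)$ and $A^{\rm hol}(0,0)=A(\alpha_0)$. For $m\in\Lambda_0$ we have $|\mu_m|^2=2k|\pm s-i\eps|+O(\rho^2)$, so $|\mu_m|$ is comparable to $\rho^{1/2}$. For $\phi\in X^0(\alpha_0)$ the terms with $m\in\Lambda_0$ are absent. Therefore
\begin{equation}\label{lip}
A(\alpha,\eps)\phi=O(\rho),\qquad A(\alpha,\eps)^*\phi=O(\rho),\qquad E_{\alpha,\eps}\phi=E_{\alpha_0}\phi+O(\rho),
\end{equation}
the last estimate holding in $H^1$ of bounded sets.

Next we introduce the modified operator. Let $\sigma(\xi):=\sqrt{\xi-k}\,\sqrt{\xi+k}$, where both roots are cut along the negative imaginary axis and are positive on the positive real axis. Put
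\[
B(\alpha):=A[\alpha,k^2,\mu],\qquad\mu_m:=\begin{cases}\sigma(m+\alpha),&m\ge0,\\-\sigma(m+\alpha),&m<0.\end{cases}
\]
This family is holomorphic in the connected open set $\mathcal O:=\{\im\alpha>0\}\cup\{\re\alpha\notin\pm k+\Z\}$. For real $\xi$ with $|\xi|>k$ we have $\sigma(\xi)=\sgn(\xi)\sqrt{\xi^2-k^2}$. Hence, if $\alpha\in(0,1)$ is not a cut-off value,
\begin{equation}\label{AB}
B(\alpha)u=A(\alpha)u\quad\text{whenever }u_m=0\text{ for all }m\text{ with }|m+\alpha|<k .
\end{equation}

\begin{lem}\label{thomas}
$B(\alpha)^{-1}$ is meromorphic in $\mathcal O$.
\end{lem}
\begin{proof}[Proof of Lemma \ref{thomas}]
For $\im\xi>0$ we have $\im\sigma(\xi)>0$ and $\re\sigma(\xi)\im\sigma(\xi)=\re\xi\,\im\xi$. So $\re\sigma(\xi)$ has the sign of $\re\xi$. Take $\alpha=\frac12+i\tau$ with $\tau>0$. Then $\re\mu_m>0$ for all $m$. If $B(\alpha)u=0$, the extension \eqref{ext} therefore lies in $H^1(C_\infty)$, and it solves $-(\partial_1+i\alpha)^2u-\partial_2^2u=k^2nu$. After a Fourier expansion in $x_1$ and a sine transform in $x_2$, the left side is multiplication by $(m+\alpha)^2+\xi_2^2$. The imaginary part of this symbol has modulus $2\tau|m+\frac12|\ge\tau$. Thus $\tau\|u\|_{L^2(C_\infty)}\le k^2\|n\|_\infty\|u\|_{L^2(C_\infty)}$, and $B(\alpha)$ is invertible for large $\tau$.
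\end{proof}

\begin{lem}\label{finite}
The set $\Sigma$ of cut-off and exceptional values is finite modulo $\Z$. For every $\alpha_0\in\R$ and each sign, $A(\alpha_0\pm t^2)^{-1}$ has a convergent Laurent expansion for small $t>0$. Its principal part is finite and has coefficients of finite rank.
\end{lem}
\begin{proof}[Proof of Lemma \ref{finite}]
By \eqref{AB}, $X(\alpha)\subset\ker B(\alpha)$ if $\alpha\in(0,1)$ is not a cut-off value. So $\Sigma$ is countable by Lemma \ref{thomas}. By \eqref{local}, $t\mapsto A(\alpha_0\pm t^2)$ extends holomorphically from $t>0$ to a disc around $0$, and it is invertible somewhere in this disc. The analytic Fredholm theorem gives the expansion, and shows that $\Sigma$ does not accumulate at $\alpha_0$.
\end{proof}

From now on the end points of $I$ are not in $\Sigma$, and $\Sigma\cap I=\{\alpha_j:j\in J\}$. As in \cite{KL}, we choose a basis $\{\phi_{l,j}\}_l$ of $X^0(\alpha_j)$ and real numbers $d_{l,j}$, the group velocities, such that
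\begin{equation}\label{evp}
\int_{C_\infty}(-i\partial_1\phi_{l,j}+\alpha_j\phi_{l,j})\overline{\phi_{l',j}}\,dx=d_{l,j}\delta_{ll'},\qquad k\int_{C_\infty}n\phi_{l,j}\overline{\phi_{l',j}}\,dx=\delta_{ll'} .
\end{equation}
We put $\hat\phi_{l,j}:=E_{\alpha_j}\phi_{l,j}$. Now differentiate the form at $(\alpha_j,0)$, using $\partial_\alpha\mu_m=(m+\alpha)/\mu_m$, $\partial_z\mu_m=-1/(2\mu_m)$ and $\int_0^\infty e^{-2\mu_mt}dt=1/(2\mu_m)$. This gives
\begin{equation}\label{deriv}
\la A(\alpha_j+s,\eps)\phi_{l,j},\phi_{l',j}\ra=2(d_{l,j}s-i\eps)\delta_{ll'}+O(\rho^2).
\end{equation}

\begin{dfn}
The wave number $k$ is \emph{regular} if all $d_{l,j}$ are nonzero, and \emph{irregular} otherwise.
\end{dfn}

This does not depend on the choice of $h$. Under (A2) it is the definition of \cite{KL,F}.

The \emph{upward propagating radiation condition} (UPRC) requires that $u(\cdot,h)\in L^\infty(\R)$ and
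\[
u(\cdot,h+t)=\kappa_t*u(\cdot,h)\quad(t>0),\qquad\kappa_t(x_1):=\frac{ikt}{2r}H^{(1)}_1(kr),\quad r=\sqrt{x_1^2+t^2}.
\]
The kernels $\kappa_t$ and $\partial_t\kappa_t$ are even and $O(|x_1|^{-3/2})$, and $\|\kappa_t\|_{L^1}$ is bounded for bounded $t$. The Fourier transform of $\kappa_t$ is $e^{it\sqrt{k^2-\xi^2}}$ (see \cite{AH}). In particular, $E_\alpha u$ satisfies the UPRC if $u\in V$ has a bounded trace.

\begin{dfn}\label{RC}
Let $\psi^+$ be smooth, equal to $1$ for $x_1>1$ and to $0$ for $x_1<-1$, and let $\psi^-:=1-\psi^+$. A function $u\in H^1_{loc}(\R^2_+)$ satisfies the \emph{radiation condition} if it satisfies the UPRC and $u=u^{(1)}+u^{(2)}$, where
\[
u^{(2)}=\psi^+(x_1)\sum_{d_{l,j}>0}a_{l,j}\hat\phi_{l,j}+\psi^-(x_1)\sum_{d_{l,j}<0}a_{l,j}\hat\phi_{l,j},\qquad\lim_{|p|\to\infty}\|u^{(1)}\|_{L^2(C_h^p)}=0,
\]
with some $a_{l,j}\in\C$. It satisfies the \emph{strong form} if moreover $u^{(1)}\in H^1(\R\times(0,H))$ for all $H>0$.
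\end{dfn}

Under (A2) and (A3), the strong form is the condition of \cite{KL,F}. The functions $\psi^\pm$ used there differ from ours by elements of $H^1(\R)$.

\section{Absence of bound states}

Theorem \ref{T1}, and the uniqueness results after it, rest on the following lemma of Rellich type.

\begin{lem}\label{key}
Let $f\in L^2(W)$ with $e^{\gamma x_1}f\in L^2(W)$ for some $\gamma>0$, and let $U(\alpha):=A(\alpha)^{-1}F(\alpha)$. Assume that, for almost every $\alpha$,
\begin{equation}\label{norad}
U_m(\alpha)=0\quad\text{for all }m\text{ with }|m+\alpha|<k .
\end{equation}
Then $U_m(\alpha)=0$ for all $m\in\Z$ and almost every $\alpha$. Moreover, $f=Lv$ for some $v\in H^1_0(\R^2_+)$ which vanishes for $x_2>h$.
\end{lem}
\begin{proof}[Proof of Lemma \ref{key}]
The function $F$ is holomorphic in the strip $0<\im\alpha<\gamma$. Since $\tilde f_{\alpha+i\tau}$ is the transform of $e^{\tau x_1}f$, we have $F(\cdot+i\tau)\to F$ in $L^2_{loc}(\R;V)$ as $\tau\downarrow0$. By Lemma \ref{thomas},
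\[
w(\alpha):=B(\alpha)^{-1}F(\alpha)
\]
is meromorphic in the strip. On every compact real interval in $\mathcal O$ where $B$ is invertible, it has the boundary values $B^{-1}F$ in the $L^2$ sense.

\textbf{Step 1} ($w_0=0$). Choose such an interval $I'\subset(0,\min\{k,1\})$. By \eqref{AB} and \eqref{norad}, $w=U$ almost everywhere on $I'$. Since $|\alpha|<k$ there, the coefficient $w_0$ has boundary values zero on $I'$. By Morera's theorem, its extension by zero to the lower side of $I'$ is holomorphic. So $w_0$ vanishes in the whole strip.

\textbf{Step 2} ($w_m=0$ for all $m$). We have $(e^{-ix_1}u)_m=u_{m+1}$. Hence, for $u,v\in V$,
\begin{align*}
\la B(\alpha+1)e^{-ix_1}u,e^{-ix_1}v\ra&=\la B(\alpha)u,v\ra-4\pi\sigma(\alpha)u_0\overline{v_0},\\
\la F(\alpha+1),e^{-ix_1}v\ra&=\la F(\alpha),v\ra .
\end{align*}
For $u=w(\alpha)$ the extra term vanishes by Step 1. Therefore $w(\alpha+1)=e^{-ix_1}w(\alpha)$ in the strip, and so $w_m(\alpha)=w_0(\alpha+m)=0$ for every $m\in\Z$.

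Taking boundary values, we get $w_m(\alpha)=0$ for all $m$ and almost every real $\alpha$. For such $\alpha$ we have $A(\alpha)w(\alpha)=B(\alpha)w(\alpha)=F(\alpha)$, and so $w=U$ almost everywhere.

\textbf{Step 3} (the function $v$). We claim that $\|u\|\le c\|A(\alpha)u\|$ for all $\alpha\in\bar I$ and all $u\in V$ with $u(\cdot,h)=0$. Otherwise there are $\alpha_i\to\alpha_*$ and unit vectors $u^i$ of this kind with $A(\alpha_i)u^i\to0$, hence $A(\alpha_*)u^i\to0$. As $A(\alpha_*)$ is Fredholm, a subsequence converges to a nonzero mode whose extension vanishes for $x_2>h$. This contradicts unique continuation. Thus $U\in L^2(I;V)$, and $v:=\int_IE_\alpha U(\alpha)\,d\alpha$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The function $f:=-k^2qnv$ satisfies the integrability hypotheses of Lemma \ref{key}. For almost every $\alpha$, the transform $\tilde v_\alpha$ lies in $H^1(C_\infty)$ and solves the transformed equation. For $x_2>h$, its $m$-th Fourier coefficient is a square integrable solution of $y''=((m+\alpha)^2-k^2)y$. It therefore vanishes if $|m+\alpha|<k$, and is a multiple of $e^{-\mu_mx_2}$ if $|m+\alpha|>k$. So $\tilde v_\alpha=U(\alpha)$, and \eqref{norad} holds. By Lemma \ref{key}, $v=0$ for $x_2>h$. Unique continuation gives $v=0$.
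\end{proof}

\section{Uniqueness}

In this section $k>0$ is arbitrary. We first describe all radiating solutions of
\begin{equation}\label{P0}
Lu=g\ \text{ in }\R^2_+,\qquad u=0\ \text{ on }\Gamma_0,
\end{equation}
where $g\in L^2(\Omega)$. Put $U(\alpha):=A(\alpha)^{-1}G(\alpha)$ for $\alpha\notin\Sigma$. For a smooth periodic function $\chi(\alpha)=\sum_p\chi_pe^{2\pi ip\alpha}$, let $u^\chi(x):=\sum_p\chi_pu(x_1+2\pi p,x_2)$.

\begin{lem}\label{FB}
Let $u$ satisfy \eqref{P0} and the radiation condition, and let $\chi$ vanish near $\Sigma$. Then $u^\chi=\int_I\chi(\alpha)E_\alpha U(\alpha)\,d\alpha$ in $C_h$.
\end{lem}
\begin{proof}[Proof of Lemma \ref{FB}]
The definition of $A$ gives $\la A(\alpha)u,\bar v\ra=\la A(-\alpha)v,\bar u\ra$. Hence $\Sigma=-\Sigma$, and by \eqref{data}, for every $f\in L^2(C_h)$ extended by zero,
\begin{equation}\label{recip}
\int_Wg\,E_{-\alpha}A(-\alpha)^{-1}F(-\alpha)\,dx=\int_{C_h}f\,E_\alpha U(\alpha)\,dx .
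\end{equation}
Let $w:=\int_I\chi(\alpha)E_{-\alpha}A(-\alpha)^{-1}F(-\alpha)\,d\alpha$. The integrand is smooth and periodic in $\alpha$, so $\|w\|_{H^1(C^p_H)}$ decays faster than any power of $|p|$. Moreover $w$ satisfies the UPRC, and $Lw=\sum_p\chi_pf(x_1-2\pi p,x_2)$.

Take $H=h+1$. By the radiation condition and interior estimates, $\|u\|_{H^1(C_H^p)}$ is bounded in $p$. Green's theorem in $\R\times(0,H)$ gives
\[
\int_W(uLw-wLu)\,dx=\int_{\Gamma_H}(u\,\partial_2w-w\,\partial_2u)\,ds .
\]
On $\Gamma_H$, the functions $u,w$ and their normal derivatives are the convolutions of $u(\cdot,h)\in L^\infty$ and $w(\cdot,h)\in L^1$ with the even integrable kernels $\kappa_t$ and $\partial_t\kappa_t$ at $t=1$. Convolutions commute, so the right side is zero. Thus $\int_{C_h}fu^\chi dx=\int_Wgw\,dx$. The claim follows from \eqref{recip}, since $f$ is arbitrary.
\end{proof}

\begin{lem}\label{rep}
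Problem \eqref{P0} has a solution satisfying the radiation condition if and only if there are numbers $b_{l,j}$ such that, for every $j\in J$,
\begin{equation}\label{pole}
U(\alpha_j+s)=\frac1s\sum_{l:\,d_{l,j}\ne0}b_{l,j}\phi_{l,j}+O(|s|^{-1/2})\quad\text{in }V .
\end{equation}
In this case the solution is unique and equals
\begin{equation}\label{S}
Sg:=\mathrm{p.v.}\!\int_IE_\alpha U(\alpha)\,d\alpha+i\pi\sum_{d_{l,j}\neq0}\sgn(d_{l,j})\,b_{l,j}\hat\phi_{l,j}.
\end{equation}
Furthermore,
\begin{equation}\label{res}
\la G(\alpha_j),\phi_{l,j}\ra=2d_{l,j}b_{l,j}\quad\text{for all }l,j,
\end{equation}
where the right side is zero if $d_{l,j}=0$, and
\begin{equation}\label{energy}
-\im\int_\Omega(Sg)\bar g\,dx=2\pi\int_I\sum_{|m+\alpha|<k}|\mu_m|\,|U_m(\alpha)|^2d\alpha+2\pi\sum_{d_{l,j}\ne0}|d_{l,j}|\,|b_{l,j}|^2 .
\end{equation}
\end{lem}
\begin{proof}[Proof of Lemma \ref{rep}]
Let $\eta$ be an even smooth function with small support, equal to one near $0$. For any numbers $b_{l,j}$, and with sums over $d_{l,j}\ne0$, put
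\begin{align*}
u^b&:=\sum b_{l,j}\Bigl[\mathrm{p.v.}\!\int\frac{\eta(s)}{s}e^{isx_1}ds+i\pi\sgn d_{l,j}\Bigr]\hat\phi_{l,j},\\
Y(\alpha)&:=E_\alpha U(\alpha)-\sum b_{l,j}\frac{\eta(\alpha-\alpha_j)}{\alpha-\alpha_j}e^{i(\alpha-\alpha_j)x_1}\hat\phi_{l,j},\qquad\alpha\in I\setminus\Sigma .
\end{align*}
The principal value in $u^b$ is an odd function of $x_1$, whose derivative is a Schwartz function with integral $2\pi i$. Hence, if $a_{l,j}=2\pi i\sgn(d_{l,j})b_{l,j}$, then $u^b-u^{(2)}$ and its gradient decay rapidly along every horizontal strip.

\textbf{Step 1} (sufficiency). Assume \eqref{pole}. By \eqref{lip}, $Y(\alpha_j+s)=O(|s|^{-1/2})$ in $H^1(C_H)$ for every $H$. So the principal value in \eqref{S} exists, and
\begin{equation}\label{split}
Sg=u^b+\int_IY(\alpha)\,d\alpha .
\end{equation}
A shift of $x_1$ by $2\pi p$ multiplies $Y(\alpha)$ by $e^{2\pi ip\alpha}$. By the Riemann--Lebesgue lemma, the last integral tends to zero in $H^1(C_H^p)$ as $|p|\to\infty$.

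Now remove the intervals $|\alpha-\alpha_j|<\delta$ from the integral in \eqref{S}. The resulting functions satisfy the UPRC. They are bounded in $H^1(C^p_H)$ uniformly in $\delta$ and $p$, and they converge there to $Sg$ as $\delta\to0$. Hence $Sg$ solves \eqref{P0}, and it is bounded on $\Gamma_h$ by elliptic regularity. It satisfies the UPRC by dominated convergence.

\textbf{Step 2} (necessity). Let $u$ be a radiating solution, and define $b_{l,j}$ from its amplitudes $a_{l,j}$ as above. Then $y:=u-u^b$ satisfies $\|y\|_{L^2(C_h^p)}\to0$. By Lemma \ref{FB},
\begin{equation}\label{ychi}
y^\chi=\int_I\chi(\alpha)Y(\alpha)\,d\alpha\quad\text{in }C_h
\end{equation}
for all $\chi$ vanishing near $\Sigma$. Fix $j$ and a sign. By Lemma \ref{finite}, either $Y(\alpha_j\pm t)=0$ for small $t>0$, or $Y(\alpha_j\pm t)=t^{-r}(Y_\pm+O(t^{1/2}))$ in $H^1(C_h)$ with $Y_\pm\ne0$ and $r\in\frac12\Z$.

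In the second case take $\chi(\alpha)=\theta(\pm(\alpha-\alpha_j)/\delta)$ on $I$, where $0\le\theta\in C_c^\infty(1,2)$ and $\theta\neq0$. Then $|\chi_p|\le c\delta(1+\delta|p|)^{-2}$, so $y^\chi\to0$ in $L^2(C_h)$ as $\delta\to0$. The right side of \eqref{ychi} is $\delta^{1-r}(c'Y_\pm+o(1))$ with $c'>0$. Therefore $r<1$, that is, $r\le\frac12$. This is \eqref{pole}.

\textbf{Step 3} (uniqueness). Now let $y:=u-Sg$. Then $\|y\|_{L^2(C_h^p)}\to0$, and $y^\chi=0$ in $C_h$ for all $\chi$ vanishing near $\Sigma$. For $f\in L^2(C_h)$, the numbers $\int_{C_h}f(x)y(x_1+2\pi p,x_2)\,dx$ are thus the Fourier coefficients of a periodic distribution supported in $\Sigma$. They have the form $\sum_j\pi_j(p)e^{2\pi ip\alpha_j}$ with polynomials $\pi_j$. Since they tend to zero, they vanish. So $y=0$ in $W$, and by the UPRC also in $\R^2_+$.

\textbf{Step 4} (the identities). Insert \eqref{pole} into $\la G(\alpha),\phi_{l,j}\ra=\la U(\alpha),A(\alpha)^*\phi_{l,j}\ra$ and let $s\to0$. By \eqref{lip} and \eqref{deriv} we obtain \eqref{res}. Then \eqref{data} and \eqref{S} give
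\[
-\int_\Omega(Sg)\bar g\,dx=\mathrm{p.v.}\!\int_I\la U(\alpha),A(\alpha)U(\alpha)\ra\,d\alpha+2\pi i\sum|d_{l,j}|\,|b_{l,j}|^2 .
\]
Taking imaginary parts and using \eqref{diss}, we get \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (i)]
Let $u$ be a radiating solution of \eqref{P} with $f=0$, and put $g:=-k^2qnu$. Then $u=Sg$, and $\int u\bar g\,dx$ is real. By \eqref{energy}, all $b_{l,j}$ vanish and \eqref{norad} holds. Lemma \ref{key} shows that $E_\alpha U(\alpha)=0$ above $\Gamma_h$ for almost every $\alpha$. By \eqref{S}, $u=0$ for $x_2>h$, and unique continuation gives $u=0$.
\end{proof}

\section{Existence}

Here we prove the rest of Theorem \ref{T2}. Fix $j$ and drop it from $\phi_{l,j}$, $b_{l,j}$ and $d_{l,j}$. Write $X:=X(\alpha_j)$ and $X^0:=X^0(\alpha_j)$. Put $\omega:=1$ if $X=X^0$, and $\omega:=\rho^{-1/2}$ otherwise. Let $A_{00},A_{01},A_{10},A_{11}$ be the blocks of $A(\alpha_j+s,\eps)$ with respect to $V=X^0\oplus(X^0)^\perp$.

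\begin{lem}\label{block}
For small $\rho>0$ we have $A_{01},A_{10}=O(\rho)$ and $A_{11}^{-1}=O(\omega)$. The Schur complement $\Theta:=A_{00}-A_{01}A_{11}^{-1}A_{10}$ satisfies
\begin{equation}\label{schur}
\la\Theta\phi_l,\phi_{l'}\ra=2(d_ls-i\eps)\delta_{ll'}+O(\rho^2\omega).
\end{equation}
If all $d_l$ are nonzero, then
\begin{equation}\label{inv}
A(\alpha_j+s,\eps)^{-1}=\sum_l\frac{\la\,\cdot\,,\phi_l\ra\,\phi_l}{2(d_ls-i\eps)}+O(\omega).
\end{equation}
\end{lem}
\begin{proof}[Proof of Lemma \ref{block}]
The bounds for $A_{01}$ and $A_{10}$ follow from \eqref{lip}. Write $(X^0)^\perp=X^1\oplus X^\perp$ with $X^1\subset X$. Since $\ker A(\alpha_j)^*=X$, the operator $A(\alpha_j)$ is an isomorphism of $X^\perp$. Also $A(\alpha_j+s,\eps)-A(\alpha_j)=O(\rho^{1/2})$. So the $X^\perp$ block of $A_{11}$ has a bounded inverse, and the blocks coupling $X^1$ and $X^\perp$ are $O(\rho^{1/2})$. This settles the case $X^1=\{0\}$.

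Otherwise, by \eqref{local}, the Schur complement of the $X^\perp$ block in $A_{11}$ is the compression of $\sum_{m\in\Lambda_0}\mu_mP_m$ to $X^1$, up to $O(\rho)$. Each $\mu_m$ lies in the closed fourth quadrant, so
\[
\re(e^{i\pi/4}\mu_m)\ge|\mu_m|/\sqrt2\ge c\rho^{1/2}.
\]
By the definition of $X^0$, the operator $\sum_{m\in\Lambda_0}P_m$ is positive definite on $X^1$. This Schur complement therefore has an inverse of size $O(\rho^{-1/2})$, and so does $A_{11}$.

Now \eqref{schur} follows from \eqref{deriv}. If all $d_l\ne0$, then $|d_ls-i\eps|\ge c\rho$. Hence $\Theta^{-1}=O(\rho^{-1})$, and $\Theta^{-1}$ equals the sum in \eqref{inv} up to $O(\omega)$. The other blocks of the inverse are $-\Theta^{-1}A_{01}A_{11}^{-1}$, $-A_{11}^{-1}A_{10}\Theta^{-1}$ and $A_{11}^{-1}+A_{11}^{-1}A_{10}\Theta^{-1}A_{01}A_{11}^{-1}$. All three are $O(\omega)$.
\end{proof}

Let $M_\eps$ be multiplication by $z_\eps qn$ in $L^2(\Omega)$, and let $M:=M_0$. When $S$ and $S_\eps$ are regarded as operators in $L^2(\Omega)$, restriction to $\Omega$ is understood.

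\begin{proof}[Proof of Theorem \ref{T2} (ii)]
Let $\mathcal H_0$ be the set of $g\in L^2(\Omega)$ for which \eqref{pole} holds. By Lemma \ref{finite}, the coefficients of the negative powers of $t$ in $U(\alpha_j\pm t^2)$ are bounded operators of finite rank applied to $g$. So $\mathcal H_0$ is a closed subspace of finite codimension. By \eqref{split}, $S:\mathcal H_0\to H^1(\Omega)$ is bounded, so $S$ is compact into $L^2(\Omega)$.

By Lemma \ref{rep}, $u$ is a radiating solution of \eqref{P} if and only if $u=Sg$ with $g\in\mathcal H_0$ and $g+MSg=f$. The operator $\Id+MS:\mathcal H_0\to L^2(\Omega)$ is a compact perturbation of the inclusion, and it is injective by (i). Its range is therefore closed and has the same codimension as $\mathcal H_0$.

If $k$ is regular, \eqref{inv} with $\eps=0$ gives $\mathcal H_0=L^2(\Omega)$. If $d_{l,j}=0$, then \eqref{res} and \eqref{data} show that $\mathcal H_0$ is orthogonal to $\hat\phi_{l,j}|_\Omega$. This function is nonzero by unique continuation, so $\mathcal H_0\ne L^2(\Omega)$.
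\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (iii)]
Let $K\subset\R^2_+$ be bounded and open. By \eqref{inv}, \eqref{lip} and \eqref{res}, the integrand of \eqref{Seps} near $\alpha_j$ is
\[
\sum_l\frac{d_lb_l}{d_ls-i\eps}\,\hat\phi_l+O(|s|^{-1/2})\|g\|\quad\text{in }H^1(K),
\]
uniformly in $\eps$. For $\alpha\notin\Sigma$ the integrand converges as $\eps\to0$, uniformly for $\|g\|\le1$. Moreover $\int_{-\delta}^\delta d_l(d_ls-i\eps)^{-1}ds\to i\pi\sgn d_l$. By dominated convergence, $S_\eps\to S$ in the norm of operators from $L^2(\Omega)$ to $H^1(K)$. As $\Id+MS$ is invertible, so is $\Id+M_\eps S_\eps$ for small $\eps$. Thus $u_\eps=S_\eps(\Id+M_\eps S_\eps)^{-1}f$ is the unique solution with absorption, and it converges to $S(\Id+MS)^{-1}f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (iv)]
Since $\Id+MS$ is bijective, it suffices to consider $u=Sg$ for all $g\in L^2(\Omega)$. If all modes are evanescent, then $\omega=1$ in \eqref{inv}. So $Y$ is bounded in $H^1(C_H)$, and the strong form follows from \eqref{split} and Parseval's identity.

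Conversely, let $\psi\in X\setminus X^0$, and suppose that $Sg$ satisfies the strong form. By \eqref{split}, $Y\in L^2(I;L^2(C_h))$. Its expansion in powers of $|s|^{1/2}$ then has no negative powers, so the remainder in \eqref{pole} is bounded. By \eqref{local}, the limits $\theta_l:=\lim_{s\to0}s^{-1}\la A(\alpha_j+s)\phi_l,\psi\ra$ exist, and $A(\alpha_j+s)^*\psi\to0$. Letting $s\to0$ in $\la G(\alpha),\psi\ra=\la U(\alpha),A(\alpha)^*\psi\ra$, we get $\la G(\alpha_j),\psi\ra=\sum_l\theta_lb_l$. By \eqref{res}, this says that $\la G(\alpha_j),\psi'\ra=0$ for the nonzero mode $\psi':=\psi-\sum_l\overline{\theta_l}\phi_l/(2d_l)$, which does not depend on $g$. By \eqref{data} and unique continuation, this fails for some $g$.
\end{proof}

\section{Irregular wave numbers}

This section uses the following results from real analytic geometry.
\begin{itemize}
\item \emph{Curve selection} \cite{Lo}. If $a$ is in the closure of a semianalytic set $\mathcal Z\subset\R^N$, there is a real analytic curve $t\mapsto a(t)$ with $a(0)=a$ and $a(t)\in\mathcal Z$ for small $t>0$.
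\item \emph{Integration} \cite{CLR,CM}. If $\varphi(\alpha,\eps)$ is globally subanalytic and integrable in $\alpha$ for each $\eps$, then $\int\varphi(\alpha,\eps)\,d\alpha$ is a polynomial in globally subanalytic functions of $\eps$ and their logarithms. In particular it is definable in the structure $\R_{\rm an,exp}$.
\item \emph{O-minimality} \cite{DMM}. The structure $\R_{\rm an,exp}$ is o-minimal. Hence a bounded definable function on $(0,\eps_0)$ has a limit at $0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T3}]
If $k^2\|n\|_\infty<(\pi/2h)^2$, then $\re\la A(\alpha)u,u\ra>0$ for $u\ne0$ by Poincar\'e's inequality, and there are no modes. Suppose now that irregular numbers $k_i\ne k_*$ converge to $k_*>0$. For each $i$ there are $\alpha^i\in[0,1]$ and a nonzero evanescent mode $\phi^i$ at $(\alpha^i,k_i)$ with zero group velocity. After passing to a subsequence, $\alpha^i\to\alpha_*$, and $\Lambda:=\{m:|m+\alpha^i|\le k_i\}$ is independent of $i$. Let $\Lambda':=\{m\notin\Lambda:|m+\alpha_*|=k_*\}$.

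For real parameters $\lambda=(\alpha,k,(\nu_m)_{m\in\Lambda'})$ near $\lambda_*=(\alpha_*,k_*,0)$, put $\mathcal A(\lambda):=A[\alpha,k^2,\mu]$, where
\[
\mu_m:=0\ \ (m\in\Lambda),\qquad\mu_m:=\nu_m\ \ (m\in\Lambda'),\qquad\mu_m:=\sqrt{(m+\alpha)^2-k^2}\ \ \text{otherwise}.
\]
This family is self-adjoint and real analytic. Let $\Pi$ be the orthogonal projection onto the finite dimensional space $N:=\ker\mathcal A(\lambda_*)$. Solving the $N^\perp$ component of $\mathcal A(\lambda)\phi=0$, we obtain analytic maps $K(\lambda):N\to V$ with $\Pi K(\lambda)=\Id$ and
\[
\ker\mathcal A(\lambda)=\{K(\lambda)e:\ e\in N,\ \Pi\mathcal A(\lambda)K(\lambda)e=0\}.
\]
When all $\nu_m$ are positive, define the real number
\[
D(\lambda,\phi):=\int_{C_h}(-i\partial_1\phi+\alpha\phi)\bar\phi\,dx+\pi\sum_{m\notin\Lambda}\frac{m+\alpha}{\mu_m}|\phi_m|^2 .
\]
Let $\mathcal Z$ be the set of $(\lambda,e)$, with $\lambda$ in a small ball around $\lambda_*$ and $e\in N$, such that
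\begin{gather*}
\|e\|=1,\qquad k\ne k_*,\qquad\Pi\mathcal A(\lambda)K(\lambda)e=0,\qquad D(\lambda,K(\lambda)e)=0,\\
\nu_m>0\quad\text{and}\quad\nu_m^2=(m+\alpha)^2-k^2\quad\text{for }m\in\Lambda' .
\end{gather*}
Multiplying $D$ by $\prod_{m\in\Lambda'}\nu_m$ shows that $\mathcal Z$ is semianalytic. We have $\phi^i_m=0$ for $m\in\Lambda$, and for $\phi^i$ the number $D$ is the first integral in \eqref{evp}, which is zero. So suitable multiples of the $\phi^i$ give points of $\mathcal Z$ which accumulate at some $(\lambda_*,e_*)$.

Let $(\lambda(t),e(t))$ be an analytic curve in $\mathcal Z$ issuing from this point, and let $\phi:=K(\lambda(t))e(t)\ne0$. Since $\mathcal A\phi=0$ and $\mathcal A$ is self-adjoint, differentiation of $\la\mathcal A\phi,\phi\ra=0$ for $t>0$ gives
\[
0=\Bigl\la\frac{d\mathcal A}{dt}\phi,\phi\Bigr\ra=2\alpha'D(\lambda,\phi)-2kk'\Bigl(\int_{C_h}n|\phi|^2dx+\pi\sum_{m\notin\Lambda}\frac{|\phi_m|^2}{\mu_m}\Bigr).
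\]
As $D=0$, we get $k'=0$. So $k(t)=k_*$, which is a contradiction.

For the second assertion, consider the spectral measure of a compactly supported function, enlarging $\Omega$ if necessary. By Theorem \ref{T2} (iii), its Stieltjes transform has a finite limit along the nontangential path $z_\eps\to k^2$ for every regular $k$. The singular part of a measure is carried by the points where its Poisson integral tends to infinity nontangentially. Here it is therefore carried by a countable set. There are no atoms, by Theorem \ref{T1} and because $0$ is not an eigenvalue. Compactly supported functions are dense, so the proof is complete.
\end{proof}

We turn to Theorem \ref{T4}. At an irregular $k$ the operators $S_\eps$ diverge, but we will see that their graphs converge. We use the bilinear form $(f,g):=\int_\Omega fg\,dx$. By Green's theorem, $S_\eps$ is symmetric for this form.

\begin{lem}\label{graph}
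There is a finite dimensional subspace $\mathcal E\subset L^2(\Omega)$, invariant under complex conjugation, with orthogonal projection $P$, such that the following hold as $\eps\to0$. The operators $S'_\eps:=S_\eps-PS_\eps P$ converge in norm to a compact operator $S'_0$. The graphs of $T_\eps:=PS_\eps|_{\mathcal E}$ converge to a subspace $\mathcal T\subset\mathcal E\times\mathcal E$ of dimension $\dim\mathcal E$.
\end{lem}
\begin{proof}[Proof of Lemma \ref{graph}]
Work near $\alpha_j$. By Lemma \ref{finite}, $\|A(\alpha)^{-1}\|\le c|s|^{-r}$ for some integer $r\ge1$. Also $\|A(\alpha,\eps)-A(\alpha)\|\le c\eps^{1/2}$. For $\eps\le c'|s|^{2r}$ with $c'$ small, a Neumann series gives $\|A(\alpha,\eps)^{-1}\|\le 2c|s|^{-r}$. For larger $\eps$ we use the bound $c/\eps$. In both cases
\[
\|A(\alpha,\eps)^{-1}\|\le c\rho^{-2r}.
\]
By \eqref{local}, $A$ is a holomorphic function of $\lambda:=(s,\eps,(\mu_m)_{m\in\Lambda_0})$, regarded as independent variables. On the actual values, $|\lambda|\le c\rho^{1/2}$. Block inversion with respect to $V=X\oplus X^\perp$, where $X=X(\alpha_j)$, gives
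\begin{equation}\label{hol}
A(\alpha,\eps)^{-1}=K_0(\lambda)+K_1(\lambda)\Xi(\lambda)^{-1}K_2(\lambda).
\end{equation}
Here $K_0:V\to V$, $K_1:X\to V$, $K_2:V\to X$ and the Schur complement $\Xi:X\to X$ are holomorphic near $\lambda=0$. Since $\Xi^{-1}$ is the compression of $A^{-1}$ to $X$, it is $O(\rho^{-2r})$.

For each $j$, require that the Taylor coefficients of $\lambda\mapsto K_2(\lambda)G(\alpha_j+s)$ of order less than $4r$ vanish. These are finitely many bounded linear conditions on $g$. Choose a conjugation invariant $\mathcal E$ of finite dimension such that they hold on $\mathcal E^\perp$. For $g\in\mathcal E^\perp$, the integrand in \eqref{Seps} is then bounded in $L^2(\Omega)$ by $c\|g\|$. By dominated convergence, $S_\eps(\Id-P)$ converges in norm. So does its transpose $(\Id-P)S_\eps$, and hence so does $S'_\eps$. The limit is compact because each $S_\eps$ is.

For $e,e'\in\mathcal E$, \eqref{Seps} writes $(T_\eps e,e')$ as the integral over $I$ of a scalar function of $(\alpha,\eps)$. Near $(\alpha_j,0)$ this function is, by \eqref{hol}, a quotient of two holomorphic functions of $\lambda$, and $\lambda$ is a semialgebraic function of $(\alpha,\eps)$. Near the other points of $\bar I\times\{0\}$ it is analytic. Its real and imaginary parts are therefore globally subanalytic on $I\times(0,\eps_0)$ for small $\eps_0$. So the matrix of $T_\eps$ is definable in $\R_{\rm an,exp}$. The matrix of the orthogonal projection onto the graph of $T_\eps$ is then definable and bounded, and hence it converges.
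\end{proof}

Define the limit relation and its multivalued part by
\[
\mathcal S_\Omega:=\{(g;u)\in L^2(\Omega)^2:\ (Pg;u-S_0'g)\in\mathcal T\},\qquad\mathcal N_\Omega:=\{w:\ (0;w)\in\mathcal S_\Omega\}\subset\mathcal E .
\]
We write $\dom\mathcal S_\Omega$ for the set of first components. Since $S_\eps=S'_\eps+T_\eps P$, Lemma \ref{graph} gives the following facts, with all norms and limits in $L^2(\Omega)$.
\begin{enumerate}
\item[(a)] If $\eps_i\to0$, $g_i\to g$ and $S_{\eps_i}g_i\to u$, then $(g;u)\in\mathcal S_\Omega$.
\item[(b)] If $(g;u)\in\mathcal S_\Omega$, there are $g_\eps\to g$ with $S_\eps g_\eps\to u$. In particular $Lu=g$ in $\Omega$.
\item[(c)] If $\eps_i\to0$, and $g_i$ and $S_{\eps_i}g_i$ are bounded, then $S_{\eps_i}g_i$ has a convergent subsequence.
\item[(d)] $\dom\mathcal S_\Omega=\{g:\ (g,w)=0\text{ for all }w\in\mathcal N_\Omega\}$.
\end{enumerate}
For (d), note that $T_\eps$ is symmetric, so $\dom\mathcal T$ annihilates $\mathcal N_\Omega$. The dimensions of these two spaces add up to $\dim\mathcal E$, and the form is nondegenerate on $\mathcal E$. So $\dom\mathcal T$ is the whole annihilator of $\mathcal N_\Omega$ in $\mathcal E$, which gives (d).

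\begin{proof}[Proof of Theorem \ref{T4}]
\textbf{Step 1} (the space $\mathcal N_k$). Let $\Omega'\supset\Omega$ be a rectangle of the same kind with larger $R$ and $h$. The above applies to $\Omega'$ as well. Suppose that $\eps_i\to0$, and that $g_i\to g$ and $S_{\eps_i}g_i\to u$ in $L^2(\Omega)$. Then $S_{\eps_i}g_i$ is bounded in $L^2(\Omega')$. Otherwise, after normalization, (c) and (a) would give a nonzero element of $\mathcal N_{\Omega'}$ vanishing in $\Omega$, which contradicts unique continuation. By (c) and unique continuation, $S_{\eps_i}g_i$ converges in $L^2(\Omega')$. Since $\Omega'$ is arbitrary, Caccioppoli's inequality gives convergence in $H^1_{loc}(\R^2_+)$.

It follows that $\mathcal N_\Omega\subset\mathcal N_{\Omega'}|_\Omega$ and $\dom\mathcal S_\Omega\subset\dom\mathcal S_{\Omega'}$. By (d), the second inclusion implies $\mathcal N_{\Omega'}|_\Omega\subset\mathcal N_\Omega$. So all the spaces $\mathcal N_\Omega$ are restrictions of a single finite dimensional space $\mathcal N_k$ of solutions of $Lw=0$ in $\R^2_+$ which vanish on $\Gamma_0$.

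\textbf{Step 2} (proof of (i)). If $k$ is regular, $S_\eps$ converges in norm, so $\mathcal N_k=\{0\}$ by (b). Now let $d_{l,j}=0$, and take $g$ with $\la G(\alpha_j),\phi_{l,j}\ra\ne0$. Let $g_\eps\to g$, and put $U_\eps:=A(\alpha,\eps)^{-1}G_\eps(\alpha)$. By \eqref{Seps}, \eqref{data} and \eqref{diss},
\begin{equation}\label{pos}
-\im\int_\Omega(S_\eps g_\eps)\overline{g_\eps}\,dx=\int_I\im\la U_\eps,G_\eps\ra\,d\alpha,\qquad\im\la U_\eps,G_\eps\ra\ge2kn_0\eps\|U_\eps\|^2_{L^2(C_h)} .
\end{equation}
By Lemma \ref{block}, the $X^0$ component $U_\eps^0$ of $U_\eps$ satisfies $\la\Theta U^0_\eps,\phi_{l,j}\ra=\la G_\eps,\phi_{l,j}\ra+O(\rho^{1/2})$. By \eqref{schur}, the left side is $O(\eps+\rho^{3/2})\|U_\eps\|$. So $\|U_\eps\|\ge c/\eps$ for $|s|\le\eps^{2/3}$ and small $\eps$. The second line of \eqref{diss} then gives $\|U_\eps\|_{L^2(C_h)}\ge c/\eps$. Hence the integral in \eqref{pos} is at least $c\eps^{-1/3}$. By (b), $g\notin\dom\mathcal S_\Omega$, and by (d), $\mathcal N_k\ne\{0\}$.

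\textbf{Step 3} (invisibility). Let $\mathcal K_q:=\{u:\ (-Mu;u)\in\mathcal S_\Omega\}$. We claim that $\mathcal K_q\ne\{0\}$ if and only if $q$ is invisible to some nonzero $w\in\mathcal N_k$.

First, let $v\in H^1_0(\R^2_+)$ vanish on an open subset of $\R^2_+\setminus\overline\Omega$, and let $Lv\in L^2(\Omega)$. The set $\R^2_+\setminus\overline\Omega$ is connected, so $v$ vanishes outside $\Omega$. Then $v=S_\eps(\Delta v+z_\eps nv)$, and (a) gives $(Lv;v)\in\mathcal S_\Omega$.

If $q$ is invisible to $w\in\mathcal N_k\setminus\{0\}$, write the corresponding solution as $u=w+v$. Then $v$ has bounded support and $Lv=-Mu$. So $u|_\Omega\in\mathcal K_q$, and $u|_\Omega\ne0$ by unique continuation.

Conversely, let $0\ne u\in\mathcal K_q$ and $g:=-Mu$. Choose $g_\eps$ as in (b). The integral in \eqref{pos} tends to $-\im\int u\bar g\,dx=0$. By Fatou's lemma and \eqref{diss}, $A(\alpha)^{-1}G(\alpha)$ satisfies \eqref{norad}. Lemma \ref{key} gives $v\in H^1_0(\R^2_+)$ with $Lv=g$ and $v=0$ for $x_2>h$. As shown above, $v$ vanishes outside $\Omega$ and $(g;v)\in\mathcal S_\Omega$. So $u-v$ is the restriction of some $w\in\mathcal N_k$, and $w+v$ solves \eqref{P} with $f=0$. Finally $w\ne0$, since otherwise unique continuation would give $v=0$ and $u=0$.

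\textbf{Step 4} (proof of (ii)). The problem with absorption is equivalent to the equation $u=S_\eps(f-M_\eps u)$ in $L^2(\Omega)$.

Suppose that $\mathcal K_q=\{0\}$. Then every solution satisfies $\|u\|\le c\|f\|$ for small $\eps$. Otherwise there are $\eps_i\to0$, $f_i\to0$ and solutions $u_i$ of norm one, and (c) and (a) give an element of $\mathcal K_q$ of norm one. Since $S_\eps$ is compact, $u_\eps$ therefore exists, is unique, and is bounded in $L^2(\Omega)$. By (c) and (a), the family $u_\eps$ is precompact as $\eps\to0$, and each limit point $u$ satisfies $(f-Mu;u)\in\mathcal S_\Omega$. Two limit points differ by an element of $\mathcal K_q$. So $u_\eps$ converges in $L^2(\Omega)$, and by Step 1 in $H^1_{loc}(\R^2_+)$.

Suppose instead that $0\ne u\in\mathcal K_q$. By (b) there are $g_\eps\to-Mu$ with $S_\eps g_\eps\to u$. The function $S_\eps g_\eps$ solves the problem with absorption for the right side $g_\eps+M_\eps S_\eps g_\eps$, which tends to zero. If the LAP held, the solution operators would be bounded along a sequence $\eps_i\to0$ by the uniform boundedness principle. This would force $u=0$. So the LAP fails.

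\textbf{Step 5} (proof of (iii)). Choose a linear bijection $e\mapsto(\iota_1e;\iota_2e)$ from $\mathcal E$ onto $\mathcal T$. Put $J_1:=\Id-P+\iota_1P$ and $J_2:=S'_0J_1+\iota_2P$. Then $y\mapsto(J_1y;J_2y)$ is a bijection from $L^2(\Omega)$ onto $\mathcal S_\Omega$. So for $t\in\C$, the space $\mathcal K_{tq}$ is isomorphic to the kernel of $J_1+tMJ_2$. This operator is the identity plus a compact operator, and it is holomorphic in $t$.

By (b) and \eqref{pos}, $\im\int u\bar g\,dx\le0$ for all $(g;u)\in\mathcal S_\Omega$. For $t=i$ and $u\in\mathcal K_{tq}$, this reads $k^2\int qn|u|^2dx\le0$. Hence $Mu=0$, so $u$ lies in $\mathcal N_\Omega$ and vanishes on an open set. Thus $u=0$. By the analytic Fredholm theorem, $\mathcal K_{tq}=\{0\}$ for all $t$ outside a discrete set. Step 4 completes the proof.
\end{proof}

\section{Examples}

The following examples show that (A2) and (A3) can both fail.

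\begin{rem}[Failure of (A2)]
Let $n$ depend only on $x_2$. Then $X^0(\alpha)$ is spanned by functions $e^{imx_1}y_m(x_2)$ with distinct $m$ and $|m+\alpha|>k$. These diagonalize \eqref{evp}, and the corresponding group velocity is a positive multiple of $m+\alpha$. So every $k>0$ is regular, and \eqref{P} is well posed for all $k$ and $q$.

Now let $n$ equal a constant $n_1>1$ in $W$, and let $kh\sqrt{n_1-1}=\pi/2$. Put $y(x_2):=\sin(\pi x_2/2h)$ for $x_2<h$, and $y(x_2):=1$ for $x_2\geq h$. Then $y$ is a mode at the cut-off value $\alpha=k$, and it is not evanescent. So (A2) fails. By Theorem \ref{T2} (iv), for every $q$ there is an $f$ for which no solution satisfies the strong form. The weaker decay in Definition \ref{RC} is therefore needed.
\end{rem}

\begin{rem}[Failure of (A3)]
Let $n=n_1+\delta\cos x_1$ in $W$. Consider the Dirichlet operator $-\frac1n\Delta$ in $C_\infty$ with antiperiodic conditions in $x_1$, which corresponds to $\alpha=\frac12$. Its essential spectrum is $[\frac14,\infty)$. For $\delta=0$ and large $n_1$, the bottom of the spectrum is a double eigenvalue below $\frac14$, with eigenfunctions $\cos(x_1/2)y(x_2)$ and $\sin(x_1/2)y(x_2)$.

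The operator preserves parity in $x_1$, and
\[
\int_0^{2\pi}\cos x_1\cos^2(x_1/2)\,dx_1=-\int_0^{2\pi}\cos x_1\sin^2(x_1/2)\,dx_1\ne0 .
\]
So the eigenvalue splits to first order in $\delta$. For small $\delta\ne0$, the lowest eigenvalue $k^2$ is simple and has a real eigenfunction $\hat\phi$. Since $\hat\phi^2$ is periodic, $\int_{C_\infty}\hat\phi\,\partial_1\hat\phi\,dx=0$. Hence $k$ is irregular.
\end{rem}

\end{document}
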